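# Unbounded turbulent amplification of stochastic resonance in a shell model of magnetic reversals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that turbulent fluctuations can amplify stochastic resonance by an arbitrarily large factor. The system is a large-scale magnetic mode coupled to a randomly forced, fully nonlinear MHD shell model, with any number of shells and any positive viscosity and resistivity. At wide scale separation the mode obeys a scalar stochastic equation whose noise intensity falls as $B^{-2}$. We compare it with the unique additive-noise double well that has the same probability distribution and the same mean reversal time. For strongly helical driving, the two response curves coincide once the forcing amplitude is rescaled by a factor $G$ that grows as the square of the saturated field. In a solvable case the weak-noise gain is $G=(R+2)/3$, where $R$ is the dynamo number.

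## I. The problem

We ask how strong a periodic force must be to synchronize the polarity reversals of a turbulent dynamo. The usual answer comes from the theory of stochastic resonance (SR) [1,2], which starts from

$$d\phi=[\,g\phi(\phi_m^2-\phi^2)+A\sin\omega t\,]\,dt+\sqrt\sigma\,dW. \tag{1}$$

For $A=0$ and weak noise, the mean time between reversals is

$$\tau\simeq\frac{\sqrt2\,\pi}{g\phi_m^2}\exp\frac{g\phi_m^4}{2\sigma}. \tag{2}$$

The reversals lock to the force when $\omega\tau$ and $A\phi_m/\sigma$ are both of order one.

Benzi and Pinton [3] simulated a forced version of their MHD shell model [4] and found a response almost five times that of a fitted equation (1). They attributed the gain to a dependence of the turbulent fluctuations on the large-scale state. They left open which effective equation has this sensitivity.

Amplification has also been reported for a Landau–Ginzburg field and for a two-variable gradient system [5]. SR has been simulated in several other dynamo models, recently in a convective shell model [6]. General weak-noise theories express the response through a perturbed quasi-potential [7], and SR with a prescribed multiplicative noise has been studied [8]. In these theories the noise is an input. We know of no proof of amplification in a model where the noise is produced by a nonlinear cascade.

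The comparison first needs a well-defined reference, because $\phi_m$ and $\tau$ do not determine (1). Take $\phi_m=1.51$ and $\tau\approx4000$, as in [3]. Equation (2) gives $\sigma\approx0.34$ for the choice $g=1$ made there. It gives $\sigma\approx0.05$ for $g=0.1$, the cubic coefficient quoted there for the shell model. The predicted threshold thus moves by a factor of seven. We remove this freedom by matching the *whole* stationary distribution as well as $\tau$.

Section II derives an effective equation for the large-scale field and shows that its noise intensity obeys $D(B)\simeq D_\infty/B^2$, with $D_\infty$ explicit. Section III shows that, for strongly helical driving, the forcing needed for SR is reduced by the factor

$$G\simeq\frac{D_*B_0^2}{3D_\infty}\longrightarrow\infty .$$

Here $\pm B_0$ are the two polarity states, and $D_*$, which stays of order one, is the noise intensity of the reference double well. The statement concerns the full nonlinear response at every fixed value of $\omega\tau$.

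## II. A shell model of magnetic reversals

Shell models represent each octave of wavenumbers by a few complex amplitudes [9]. We keep the nonlinear terms of [3,4]. We attach the large-scale field through Alfvén terms and an electromotive force, in the spirit of [10], and we use two mirror-image families of shells, as in helical models [11].

Let $k_n=2^{n-1}$, $n=1,\dots,M$. The mode $j=(n,\pm)$ has wavenumber $k_j=k_n$, helicity sign $\lambda_j=\pm(-1)^n$, velocity $u_j$ and magnetic field $b_j$. A real amplitude $B$ lives at wavenumber $\varepsilon\ll1$. With $t'$ the turbulent time and $t=\varepsilon^2t'$ the slow time, the equations are

$$
\begin{aligned}
du_j&=\Big[\tfrac i3\big(\Phi_j(u,u)-\Phi_j(b,b)\big)+i(k_j-\varepsilon\lambda_j)Bb_j-(\nu k_j^2+\varepsilon\kappa\lambda_jk_j)u_j\Big]dt'+\sqrt{2q_n}\,dW_j,\\
db_j&=\Big[\tfrac i3\big(\Phi_j(u,b)-\Phi_j(b,u)\big)+ik_jBu_j-\eta k_j^2b_j\Big]dt'+\sqrt{2r_n}\,dW_j',\\
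\frac{dB}{dt'}&=\varepsilon E+\varepsilon^2\big[h(t)-\eta B-aB^3\big],\qquad E=\sum_j\lambda_je_j,\quad e_j=\operatorname{Im}(b_j^*u_j).
\end{aligned}\tag{3}
$$

Within each family, with amplitudes outside $1,\dots,M$ set to zero,

$$
\begin{aligned}
\Phi_n(u,b)={}&k_{n+1}[(1+\delta)u_{n+2}b^*_{n+1}+(2-\delta)u^*_{n+1}b_{n+2}]\\
&+k_n[(1-2\delta)u^*_{n-1}b_{n+1}-(1+\delta)u_{n+1}b^*_{n-1}]\\
&+k_{n-1}[(2-\delta)u_{n-1}b_{n-2}+(1-2\delta)u_{n-2}b_{n-1}].
\end{aligned}
$$

The real and imaginary parts of all the $W_j,W_j'$ are independent standard Wiener processes. The parameters $\delta\in\mathbb R$ and $\nu,\eta,q_n,r_n>0$ are arbitrary. In particular, the stirring may be concentrated on the first shell, with arbitrarily weak noise elsewhere.

The parameter $\kappa$ measures a helical force proportional to the vorticity, and $h=A\sin\omega t$ is the external forcing. The term $aB^3$, $a\ge0$, is the saturation used in [3] and may be omitted. The $\Phi$ terms and the couplings to $B$ conserve $B^2+\sum_j(|u_j|^2+|b_j|^2)$, so solutions exist for all times.

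Write $y=(u,b)\in\mathbb R^{8M}$, and let $x$ denote the value of $B$. Let $\mathcal A,\mathcal J,\mathcal H$ be the derivatives along the vector fields

$$(\dot u_j,\dot b_j)=(ik_jb_j,\,ik_ju_j),\qquad(-i\lambda_jb_j,\,0),\qquad(-\lambda_jk_ju_j,\,0),$$

respectively. Let $L_0$ be the generator of the small scales at $B=\varepsilon=0$. In slow time the generator of (3) is

$$\mathcal L=\varepsilon^{-2}L_x+\varepsilon^{-1}L'+(h-\eta x-ax^3)\partial_x,\qquad L_x=L_0+x\mathcal A,\quad L'=E\partial_x+x\mathcal J+\kappa\mathcal H.$$

Put $Y=1+|y|^2$ and $\|f\|_m=\sup|f|/Y^m$ for $m\ge1$. The letters $c,C$ denote positive constants. We first show that the turbulence mixes at a rate that is uniform in the large-scale field.

**Lemma 1.** *Each $L_x$ has a unique invariant probability measure $\mu_x$, with moments bounded uniformly in $x$. For smooth $f$ with $\|f\|_m<\infty$, the equation $L_x\psi=\mu_x(f)-f$ has a unique polynomially bounded solution $\psi=K_xf$ with $\psi(0)=0$. With $C$ independent of $x$,*

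$$\|K_xf\|_m\le C\|f\|_m,\qquad\|\nabla K_xf\|_{m+1}\le C\big[(1+|x|)\|K_xf\|_m+\|f\|_m\big]. \tag{4}$$

*If all derivatives of $f$ are polynomially bounded, so are all $(x,y)$-derivatives of $K_xf$, locally uniformly in $x$, and $\partial_xK_xf=K_x\mathcal AK_xf$.*

*Proof.* The $\Phi$ terms and $\mathcal A$ preserve $|y|$, so $L_xY^m\le C-cY^m$ uniformly in $x$.

Let $S_t$ be the semigroup of $L_x$, and $O_t$ the group of rotations generated by $x\mathcal A$. For bounded $f\ge0$, the function $S_tf(O_{-t}y)$ solves the backward equation of $L_0$ with rotated coefficients. The ellipticity constants of this equation, and its drift bounds on centred balls, do not depend on $x$. The constant in the parabolic Harnack inequality depends only on these data and on the cylinder [12]. Hence $S_2f(y)\ge c\,S_1f(0)$ on any given centred ball, with $c$ independent of $x$.

Harris' theorem [13] states that such a Lyapunov bound and such a minorization give a unique invariant measure and geometric convergence in the weighted norm, with constants that depend only on those in the two hypotheses. Thus $\|S_tf-\mu_x(f)\|_m\le Ce^{-ct}\|f\|_m$ uniformly in $x$. This gives uniqueness and the first bound in (4), with $K_xf=\int_0^\infty[S_tf-S_tf(0)]\,dt$.

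Interior elliptic estimates on balls of radius $1/[(1+|x|)Y]$ give the second bound and the bounds on higher $y$-derivatives. Finally, subtracting the equations for two values of $x$ gives

$$K_{x'}f-K_xf=(x'-x)K_x\mathcal AK_{x'}f,\qquad\mu_{x'}(f)-\mu_x(f)=(x'-x)\mu_x(\mathcal AK_{x'}f).$$

Smoothness in $x$ follows by iteration. ∎

Exchanging the two families preserves $L_x$ and reverses $E$, so $\mu_x(E)=0$. Set $\chi=K_xE$ and

$$D(x)=\mu_x(E\chi),\qquad\alpha(x)=\mu_x(\mathcal H\chi),\qquad\beta(x)=\mu_x(E\partial_x\chi+x\mathcal J\chi). \tag{5}$$

These functions are smooth and do not depend on $\kappa$, $a$ or $h$. The symmetry $(x,b)\to(-x,-b)$ makes $D$ even and $\alpha,\beta$ odd.

Write $|\nabla f|_Q^2=\sum_j(q_n|\nabla_{u_j}f|^2+r_n|\nabla_{b_j}f|^2)$. From $\mu_x(L_xf^2)=0$ we get

$$\mu_x(|\nabla f|_Q^2)=-\mu_x(fL_xf). \tag{6}$$

In particular $D=\mu_x(|\nabla\chi|^2_Q)>0$, since $\chi$ is not constant and $\mu_x$ has a positive density.

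**Theorem 1 (effective equation).**

*(a) As $x\to+\infty$,*

$$D=\frac{D_\infty}{x^2}+O(x^{-3}),\qquad\alpha=\frac{\alpha_\infty}{x}+O(x^{-2}),\qquad\beta=O(1), \tag{7}$$

*where*

$$T_n=\frac{2(q_n+r_n)}{(\nu+\eta)k_n^2},\qquad D_\infty=\frac{2}{(\nu+\eta)^2}\sum_n\frac{(\eta^2q_n+\nu^2r_n)T_n}{k_n^2},\qquad\alpha_\infty=\frac{2\eta}{\nu+\eta}\sum_nT_n .$$

*(b) Let $\varepsilon\to0$, with $B(0)$ convergent in law and $y(0)$ tight. On every finite interval of slow time, $B$ converges in law to the solution of the Itô equation*

$$dX=[v(X)+h(t)]\,dt+\sqrt{2D(X)}\,dW,\qquad v=\kappa\alpha+\beta-\eta x-ax^3. \tag{8}$$

*(c) If $a>0$, the Fourier coefficients of $\langle B(t)\rangle$ in any time-periodic state of (3) converge to those of $\langle X(t)\rangle$ in the unique periodic state of (8).*

The law $\alpha\propto1/x$ is the shell-model form of the familiar quenching of the α-effect [14]. The amplification will come from the law for $D$.

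*Proof of (a).* Call a polynomial *oscillating* if it equals $\mathcal A\Theta$ for some polynomial $\Theta$. Its mean is then small:

$$\mu_x(\mathcal A\Theta)=-\mu_x(L_0\Theta)/x=O(1/x). \tag{9}$$

Direct calculation gives

$$\mathcal A|u_j|^2=2k_je_j=-\mathcal A|b_j|^2,\qquad\mathcal Ae_j=k_j(|b_j|^2-|u_j|^2).$$

So $|u_j|^2-|b_j|^2$ is oscillating.

The contributions of the $\Phi$ terms to $L_0|u_j|^2$ and $L_0|b_j|^2$ are oscillating too. In the Elsässer variables $u_j\pm b_j$ and their conjugates, they are sums of monomials with one factor from each of three consecutive shells. Each such monomial is an eigenfunction of $\mathcal A$, with eigenvalue $ik_n(\pm1\pm2\pm4)\ne0$.

Apply (9) to these polynomials in the energy balance $\mu_x\big(L_x(|u_j|^2+|b_j|^2)\big)=0$. This yields

$$\mu_x(|u_j|^2)=T_n+O(1/x),\qquad\mu_x(|b_j|^2)=T_n+O(1/x). \tag{10}$$

Now define

$$\Psi=\sum_j\lambda_j\frac{\nu|b_j|^2-\eta|u_j|^2}{2(\nu+\eta)k_j},\qquad\text{so that}\quad\mathcal A\Psi=-E.$$

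The polynomial $L_0\Psi$ has three parts. The part coming from $\Phi$ is oscillating. The dissipative part is a combination of the $|u_j|^2-|b_j|^2$. The part coming from the noise is a constant, which cancels between the two families.

Hence $L_0\Psi=-\mathcal A\Theta$ for a polynomial $\Theta$ with $\Theta(0)=0$, and

$$L_x(\Psi/x+\Theta/x^2)=-E+L_0\Theta/x^2 .$$

Averaging gives $\mu_x(L_0\Theta)=0$. By uniqueness,

$$\chi=\frac\Psi x+\frac{\Theta+K_xL_0\Theta}{x^2}. \tag{11}$$

By (4) and (6), the gradient of $K_xL_0\Theta$ is bounded in $L^2(\mu_x)$ uniformly in $x$. Therefore

$$x^2D=\mu_x(|\nabla\Psi|_Q^2)+O(1/x),\qquad x\alpha=\mu_x(\mathcal H\Psi)+O(1/x),\qquad x\,\mu_x(\mathcal J\chi)=O(1).$$

Here

$$|\nabla\Psi|_Q^2=\sum_j\frac{\eta^2q_n|u_j|^2+\nu^2r_n|b_j|^2}{(\nu+\eta)^2k_j^2},\qquad\mathcal H\Psi=\frac{\eta}{\nu+\eta}\sum_j|u_j|^2 .$$

With (10), these give the laws for $D$ and $\alpha$. Finally, (11), (4) and $\partial_x\chi=K_x\mathcal A\chi$ show that, for some $m$ and all $x$,

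$$(1+|x|)\|\chi\|_m+\|\nabla\chi\|_m+\|\partial_x\chi\|_m\le C. \tag{12}$$

Thus $\beta=O(1)$.

*Proof of (b).* We use the perturbed test function method [15]. By tightness we may take the initial data in a compact set. Stop the process when $|B|$ reaches a level $\ell$.

Before that time, for every $m$ and small $\varepsilon$, we have $\mathcal LY^m\le\varepsilon^{-2}(C-cY^m)$. So all moments of $y$ stay bounded, and on a finite interval $\mathbb P(\sup Y^m>N)\le C/(\varepsilon^2N)$. Taking $m$ large shows that $\varepsilon$ times any polynomial in $y$ tends to zero in probability, uniformly in time.

The process $B+\varepsilon\chi$ has drift $L'\chi+(h-\eta x-ax^3)(1+\varepsilon\partial_x\chi)$ and quadratic variation rate $2|\nabla\chi|_Q^2$. Both have bounded moments, so the stopped process $B$ is tight.

For a smooth function $f(x)$, put $f^\varepsilon=f+\varepsilon f'\chi+\varepsilon^2K_x[L'(f'\chi)]$. Then

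$$\mathcal Lf^\varepsilon=Df''+(v+h)f'+O(\varepsilon Y^m)$$

for $|x|\le\ell$ and some $m$. Every limit therefore solves the stopped martingale problem of (8). That problem is well posed because the coefficients are smooth and $D>0$. By (7) its solution does not explode, so we may let $\ell\to\infty$.

*Proof of (c).* Let $H=x^2+Y$. Energy conservation and the inequality $x^4\ge2x^2/\varepsilon-1/\varepsilon^2$ give, for small $\varepsilon$,

$$\mathcal LH^m\le H^{m-1}\big(C\varepsilon^{-2}-c\varepsilon^{-2}|y|^2-cx^4\big)\le H^{m-1}\big(C\varepsilon^{-2}-c\varepsilon^{-1}H\big).$$

So periodic states exist and have all moments. Write an overbar for the expectation in such a state, averaged over a period. By induction on $m$, $\overline{H^m}\le C\varepsilon^{-m}$.

Next,

$$\mathcal LY^m\le\varepsilon^{-2}\big(C-cY^m+C\varepsilon|x|Y^m\big).$$

The last term is absorbed where $\varepsilon|x|$ is small. Elsewhere it is at most $C\varepsilon^{2m}H^{2m}$, whose average is bounded. Hence $\overline{Y^m}\le C$ for every $m$.

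By (12) and Young's inequality,

$$\mathcal L\big(\tfrac12x^2+\varepsilon x\chi\big)\le-\tfrac a2x^4+CY^{m}(1+\varepsilon^2x^4)$$

for some $m$. The last term has bounded average by Cauchy–Schwarz, so $\overline{x^4}\le C$.

Choose a phase at which $\langle B^4+Y\rangle\le C$, and pass to a subsequence along which this phase and the law of $B$ converge. By the argument of (b), the limit is a periodic state of (8). That state is unique because (8) has a positive transition density. The bound on $\overline{x^4}$ gives uniform integrability, and the Fourier coefficients converge. ∎

## III. The effect of a weak periodic forcing

For $h=0$, equation (8) has the stationary density

$$p(x)\propto\frac{e^{-U(x)}}{D(x)},\qquad U(x)=-\int_0^x\frac vD .$$

Define $B_0>0$ by

$$\eta B_0^2+aB_0^4=\kappa\alpha_\infty . \tag{13}$$

We show below that $p$ concentrates at $\pm B_0$ for large $\kappa$. The mean passage time from $-B_0$ to $B_0$ is

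$$\tau=\int_{-B_0}^{B_0}\frac{dx}{Dp}\int_{-\infty}^xp=\int_0^{B_0}\frac{dx}{Dp}, \tag{14}$$

where the second form uses the evenness of $D$ and $p$.

An equation with additive noise and unforced stationary density $p$ must have the form

$$d\phi=[D_*(\ln p)'(\phi)+h(t)]\,dt+\sqrt{2D_*}\,dW. \tag{15}$$

By (14), its mean passage time equals $\tau$ exactly when

$$D_*=\int_0^{B_0}De^{U}dx\Big/\int_0^{B_0}e^Udx. \tag{16}$$

This is the reference double well. It has no free parameter.

A constant force $h$ multiplies $p$ by $e^{hI(x)}$ in (8), where $I(x)=\int_0^xdx'/D(x')$. In (15) it multiplies $p$ by $e^{hx/D_*}$. The ratio of the two tilts at $B_0$ is

$$G=\frac{D_*I(B_0)}{B_0}. \tag{17}$$

Let $P(A,\omega)$ be the modulus of the Fourier coefficient of $\langle X(t)\rangle$ at frequency $\omega$, in the periodic state. For $a>0$ it is also the $\varepsilon\to0$ limit of the same quantity for the shell model, by Theorem 1(c). Define $P_{\rm dw}$ in the same way for (15).

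Let $\Pi(z,\Omega)$ be the modulus of the first Fourier coefficient of the periodic solution of the two-state equation [2]

$$\frac{dm}{ds}=2\sinh\theta-2m\cosh\theta,\qquad\theta=z\sin\Omega s. \tag{18}$$

**Theorem 2 (amplification).** *Fix $z,\Omega>0$ and all parameters of (3) other than $\varepsilon$, $\kappa$ and the forcing. Set $A=z/I(B_0)$ and $\omega=\Omega/\tau$, and let $\kappa\to\infty$. Then*

$$\frac{P(A,\omega)}{B_0}\to\Pi(z,\Omega)>0,\qquad\frac{P_{\rm dw}(GA,\omega)}{B_0}\to\Pi(z,\Omega),\qquad\frac{P_{\rm dw}(A,\omega)}{B_0}\to0. \tag{19}$$

*Moreover, $D_*$ stays between two positive constants, and*

$$G=(1+o(1))\,\frac{D_*B_0^2}{3D_\infty}. \tag{20}$$

*Thus $G$ is of order $\kappa$ if $a=0$, and of order $\kappa^{1/2}$ if $a>0$.*

So a force that produces SR in the dynamo has an asymptotically negligible effect on the double well, which needs a force $G$ times larger to give the same response.

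The proof uses a two-state reduction. Reductions of this kind are well known [2,16]. We prove the version we need, in which the noise depends on the state and the potential changes with the large parameter.

Let $V(\xi)$ be either $(\xi^2-1)^2/4$ or $\xi^6/6-\xi^2/2+1/3$. As $\Lambda\to\infty$, call a family of functions *tempered* if it is bounded by $\exp[o(\Lambda)(1+V(\xi))]$, uniformly in $\xi$ and in bounded $\theta$.

**Lemma 2.** *Let $\pi,\Delta,w$ be smooth functions of $\xi$, depending on $\Lambda$, such that:*

- *$\pi$ is an even probability density, $\Delta$ is even and positive, and $(\pi e^{\Lambda V})^{\pm1}$ and $\Delta^{\pm1}$ are tempered;*
- *$w$ is odd and increasing, $w(1)=1$, $|w|\le C(1+|\xi|^3)$, and $w$ converges locally uniformly.*

*Put $\pi_\theta=\pi e^{\theta w}$ and $\tau=\int_0^1d\xi/(\Delta\pi)$. Consider the diffusion with generator*

$$\tau\,\pi_\theta^{-1}\partial_\xi(\Delta\pi_\theta\partial_\xi),\qquad\theta=z_\Lambda\sin\Omega s,\quad z_\Lambda\to z\ge0 .$$

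*It has a unique periodic state, and in that state the Fourier coefficients of $\langle\xi\rangle$ converge to those of the periodic solution of (18).*

*Proof.* The drift increases with $\theta$. One-dimensional diffusions with the same noise and ordered drifts remain ordered [17]. The evolution therefore preserves the set of laws lying stochastically between the normalized $\pi_{-z-1}$ and $\pi_{z+1}$. This set is convex and compact, so it contains a periodic state, which is unique by ellipticity.

The same ordering shows that tempered functions have expectation at most $e^{o(\Lambda)}$, and that the region $|\xi|>2$ contributes $o(1)$ to $\langle|\xi|\rangle$. Note also that $\tau=e^{\Lambda V(0)+o(\Lambda)}$.

*Concentration.* Fix $\gamma>0$, and let $f$ be the indicator of $\big||\xi|-1\big|>\gamma$. Let $f_\pm$ be its conditional means under $\pi_\theta$ on the two half-lines; they tend to zero. Define $\psi$ by $\psi(0)=0$ and, for $\xi>0$,

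$$\Delta\pi_\theta\psi'=\int_0^\xi(f-f_+)\pi_\theta=-\int_\xi^\infty(f-f_+)\pi_\theta ,$$

with the analogous definition for $\xi<0$. Use the first form on $[0,1]$, where $V$ decreases, and the second on $[1,\infty)$, where $V$ is increasing and convex. This shows that $\psi$, $\psi'$ and $\partial_\theta\psi$ are tempered. Itô's formula over one period gives

$$\oint\langle f-f_{\operatorname{sgn}\xi}\rangle\,ds=-\tau^{-1}\oint\theta'\langle\partial_\theta\psi\rangle\,ds\to0 .$$

Hence, on average over a period, the law concentrates at $\pm1$.

*Rate equation.* Let $Z_\pm=\int_{\pm\xi>0}\pi_\theta$, so that $Z_\pm\to e^{\pm\theta}/2$. Set $N_\theta(\xi)=Z_+^{-1}\int_\xi^\infty\pi_\theta$ for $\xi\ge0$, and $N_\theta(\xi)=Z_-^{-1}\int_{-\infty}^\xi\pi_\theta$ for $\xi\le0$. Now take

$$\psi(\xi)=\int_0^\xi\frac{N_\theta\,e^{-\theta w}}{\tau\Delta\pi}\,d\xi' .$$

The generator applied to $\psi$ equals $\mp1/Z_\pm$ on $\pm\xi>0$.

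On $[0,1]$, $d\xi/(\tau\Delta\pi)$ is a probability measure that concentrates at $0$. The factor $N_\theta e^{-\theta w}$ and its $\theta$-derivative are bounded on $[0,1]$. They tend to $1$ and $0$, respectively, as $\Lambda\to\infty$ and $\xi\to0$. For $\xi\ge1$, both $\tau\psi'$ and $\tau\partial_\theta\psi'$ are tempered. The same holds on the negative side.

Consequently $\psi\to\operatorname{sgn}\xi$ and $\partial_\theta\psi\to0$ uniformly near $\pm1$. Everywhere, both are bounded by a constant plus $\tau^{-1}$ times a tempered function.

Put $m_\Lambda=\langle\operatorname{sgn}\xi\rangle$. By concentration, $\langle\psi\rangle-m_\Lambda$, $\langle\xi\rangle-m_\Lambda$ and $\langle\partial_\theta\psi\rangle$ tend to zero in $L^1$ over a period. Itô's formula gives

$$\frac{d\langle\psi\rangle}{ds}=\theta'\langle\partial_\theta\psi\rangle-\frac{1+m_\Lambda}{2Z_+}+\frac{1-m_\Lambda}{2Z_-}.$$

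Every weak limit of $m_\Lambda$ is therefore a periodic solution of (18), and (18) has only one. ∎

*Proof of Theorem 2.* By (7), for $x\ge0$,

$$\frac1D=\frac{x^2}{D_\infty}+O(1+x),\qquad\frac\alpha D=\frac{\alpha_\infty x}{D_\infty}+O(1),\qquad\frac\beta D=O(1+x^2).$$

Integration gives

$$U=\frac1{D_\infty}\Big(\frac{\eta x^4}4+\frac{ax^6}6-\frac{\kappa\alpha_\infty x^2}2\Big)+O\big(\kappa(1+x)+(1+x)^3+a(1+x)^5\big).$$

Set $x=B_0\xi$ and $\Lambda=\kappa\alpha_\infty B_0^2/D_\infty$. By (13),

$$U=\Lambda[V(\xi)-V(0)]+o(\Lambda)(1+V(\xi)), \tag{21}$$

with the quartic $V$ if $a=0$ and the sextic $V$ if $a>0$. Thus $p$ concentrates at $\pm B_0$. Also $I(B_0)=(1+o(1))B_0^3/(3D_\infty)$, which proves (20).

We next bound $D_*$. By (16), $D_*\le\sup D<\infty$. For the lower bound, choose $\ell\ge1$ so that $x\alpha(x)\ge\frac34\alpha_\infty$ for $x\ge\ell$. On $[\ell,B_0/2]$, for large $\kappa$, each of $\eta x+ax^3$ and $|\beta|$ is at most $\kappa\alpha_\infty/(4x)$. Hence $U'\le-c\kappa$ there. The weight $e^U$ then has:

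- mass at least $e^{U(\ell+1)}\ge e^{-C\kappa}$ on $[\ell,\ell+1]$;
- mass at most $C\kappa^{-1}e^{U(\ell+1)}$ on $[\ell+1,B_0/2]$;
- mass at most $B_0e^{-c\Lambda}$ on $[B_0/2,B_0]$, by (21).

Since $\Lambda/\kappa\to\infty$, the weight concentrates on $[0,\ell+1]$. So $\liminf D_*\ge\min_{[0,\ell+1]}D>0$, and $G\to\infty$.

In the variables $\xi$ and $s=t/\tau$, both equations satisfy the hypotheses of Lemma 2, with the same $\pi$ and $\tau$:

- For (8), $\Delta=D/B_0^2$, $w=I(B_0\xi)/I(B_0)\to\xi^3$ and $\theta=hI(B_0)$.
- For (15), $\Delta=D_*/B_0^2$, $w=\xi$ and $\theta=hB_0/D_*$.

The three cases in (19) correspond to $z_\Lambda=z$, $z$ and $z/G\to0$. This proves the three limits.

It remains to show that $\Pi>0$. The periodic solution of (18) has $|m|<1$, and

$$\oint m'\theta\,ds=\oint2\cosh\theta\,(\tanh\theta-m)(\theta-\operatorname{artanh}m)\,ds .$$

The integrand on the right is nonnegative. It vanishes identically only if $m=\tanh\theta$, and then (18) would make $m$, and so $\theta$, constant. The integral is therefore positive, so the first Fourier coefficient of $m$ is nonzero. ∎

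**A solvable case.** Take $M=1$, $a=0$, $q_1=\nu T$ and $r_1=\eta T$. The $\Phi$ terms vanish, and $\mu_x$ is the centred Gaussian with variance $T$ in each real component. Substitution shows that

$$\chi=\frac{\sum_j\lambda_j\big[e_j+\frac x2\big(|b_j|^2/\eta-|u_j|^2/\nu\big)\big]}{(\nu+\eta)(1+x^2/\nu\eta)} .$$

The Gaussian averages in (5) give

$$D=\frac{D_0}{1+x^2/\nu\eta},\qquad D_0=\frac{4T^2}{\nu+\eta},\qquad\alpha=\frac{xD}{\nu T},\qquad\beta=D'-\frac{xD}T .$$

Define the dynamo number $R=D_0(\kappa/\nu-1)/(\eta T)$, so that $v=D'+\eta x(RD/D_0-1)$. For $R>1$,

$$p(x)\propto\exp\Big[-\frac{(x^2-B_0^2)^2}{4\nu D_0}\Big],\qquad B_0^2=\nu\eta(R-1),$$

where $B_0$ now denotes the exact position of the peak.

The density is exactly that of a quartic well, so the reference (15) is exactly the classical equation (1). Nevertheless, (17) gives

$$G=\frac{D_*}{D_0}\,\frac{R+2}{3}. \tag{22}$$

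Let $T\to0$ at fixed $R$. The weight in (16) concentrates at $0$, so $D_*/D_0\to1$. Lemma 2 applies with $\Lambda=B_0^4/(\nu D_0)$, and the first two limits in (19) hold with $G\to(R+2)/3$. The gain exceeds one at every supercritical dynamo number, and equals five at $R=13$.

## IV. Conclusion

We have turned the numerical amplification reported in [3] into a theorem for a model with the same nonlinear interactions. The gain survives when the reference reproduces the entire distribution and the reversal time, and it has no upper bound. Equation (8) is the effective equation that has the correct sensitivity.

The mechanism is a mismatch between two noise levels. For a given distribution, the reversal time measures the noise near the top of the barrier, where the field is weak. The response to a force measures $\int dx/D$ over the whole way out of a well. On most of that way, Alfvén oscillations suppress the noise. Calibrating on the noise inside a well would not repair the additive model: by (7), the predicted tilt $B_0/D(B_0)$ would be asymptotically three times too large.

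Our results do not cover the deterministic simulation of [3] itself. Model (3) adds scale separation, a mirror family of shells, a helical force and some noise on every mode. The limit $\varepsilon\to0$ is taken before $\kappa\to\infty$, the reference (15) is fitted to the limiting statistics, and our estimates are not uniform in $M$, $\nu$ or $\eta$. Whether this mechanism accounts for the factor seen in [3] can be tested by measuring $D(B)$ in that simulation and evaluating (17).

## References

[1] R. Benzi, A. Sutera and A. Vulpiani, J. Phys. A **14**, L453 (1981); C. Nicolis, Tellus **34**, 1 (1982).

[2] B. McNamara and K. Wiesenfeld, Phys. Rev. A **39**, 4854 (1989); L. Gammaitoni, P. Hänggi, P. Jung and F. Marchesoni, Rev. Mod. Phys. **70**, 223 (1998).

[3] R. Benzi and J.-F. Pinton, *Stochastic resonance in a simple model of magnetic reversals*, arXiv:1104.4417.

[4] R. Benzi and J.-F. Pinton, Phys. Rev. Lett. **105**, 024501 (2010).

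[5] R. Benzi and A. Sutera, J. Phys. A **37**, L391 (2004); *The stochastic resonance in a system of gradient type*, Eur. Phys. J. Plus (2013), doi:10.1140/epjp/i2013-13013-5.

[6] S. Lorito, D. Schmitt, G. Consolini and P. De Michelis, Astron. Nachr. **326**, 227 (2005); M. Fischer, F. Stefani and G. Gerbeth, arXiv:0709.3932; G. Nigro, E. Cascio, G. Consolini and F. Berrilli, arXiv:2605.13867.

[7] M. I. Dykman, H. Rabitz, V. N. Smelyanskiy and B. E. Vugmeister, Phys. Rev. Lett. **79**, 1178 (1997); V. Lucarini, Phys. Rev. E **100**, 062124 (2019).

[8] H. Hasegawa, arXiv:1203.0770.

[9] F. Plunian, R. Stepanov and P. Frick, Phys. Rep. **523**, 1 (2013).

[10] P. Frick, R. Stepanov and D. Sokoloff, Phys. Rev. E **74**, 066310 (2006); G. Nigro and P. Veltri, Astrophys. J. Lett. **740**, L37 (2011).

[11] R. Benzi, L. Biferale, R. M. Kerr and E. Trovatore, Phys. Rev. E **53**, 3541 (1996).

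[12] N. V. Krylov and M. V. Safonov, Math. USSR Izv. **16**, 151 (1981).

[13] M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. **63**, 109 (2011).

[14] S. I. Vainshtein and F. Cattaneo, Astrophys. J. **393**, 165 (1992); A. V. Gruzinov and P. H. Diamond, Phys. Rev. Lett. **72**, 1651 (1994).

[15] G. Papanicolaou, D. Stroock and S. R. S. Varadhan, *Martingale approach to some limit theorems*, Duke Univ. Math. Series III (1977). For energy-conserving triads, see A. J. Majda, I. Timofeyev and E. Vanden-Eijnden, Comm. Pure Appl. Math. **54**, 891 (2001).

[16] P. Imkeller and I. Pavlyukevich, Stoch. Dyn. **2**, 463 (2002); S. Herrmann and P. Imkeller, Ann. Appl. Probab. **15**, 39 (2005).

[17] N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed. (North-Holland, 1989), Ch. VI.
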